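# Circular beta ensembles conditioned on large level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\beta>0$ we compute, up to a factor $1+o(1)$, the probability that a level set of the log-characteristic polynomial of the circular beta ensemble is unusually large. The result covers the modulus and the eigenvalue counting function, and it is uniform from slowly growing to polynomially large deviations. It shows that the Fyodorov–Keating power law for the measure of high points breaks down at the scale $e^{\sqrt{\log N}}$. We describe the conditioned level set, and we find the cutoff of the Fyodorov–Bouchaud power law for the partition function. The proofs carry a tangent-line argument of Chen and Ma from branching Brownian motion to the Szegő recursion.

## 1. Introduction

Fix $\beta>0$. The circular beta ensemble (C$\beta$E) of size $N$ is the law of angles $\theta_1,\dots,\theta_N$ with density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$. For $\beta=2$ these are the eigenangles of a Haar unitary matrix (CUE). Fix $\sigma\in\{1,-i\}$ and set

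$$X_N(\theta):=\sqrt\beta\,\operatorname{Re}\Big(\sigma\sum_{j=1}^N\log\big(1-e^{i(\theta-\theta_j)}\big)\Big).$$

Up to a constant factor, $X_N$ is the log-modulus of the characteristic polynomial when $\sigma=1$, and the centred eigenvalue counting function when $\sigma=-i$. All our results hold in both cases.

Write $\int$ for integration against $d\theta/2\pi$. The size of the $x$-level set, in units of the mean spacing, and the normalized partition function are

$$\mathscr L_N(x):=N\int\mathbf 1_{\{X_N\ge x\log N\}},\qquad Z_N(\gamma):=\frac{\int e^{\gamma X_N}}{\mathbf E e^{\gamma X_N(0)}} .$$

The denominator is explicit [KS], and it defines a positive continuous function $\mathsf m$:

$$\mathbf E e^{\gamma X_N(0)}=\prod_{j=0}^{N-1}\frac{\Gamma(1+\frac{\beta j}2)\,\Gamma(1+\frac{\beta j}2+\sqrt\beta\gamma\operatorname{Re}\sigma)}{|\Gamma(1+\frac{\beta j}2+\frac12\sqrt\beta\gamma\sigma)|^2}\sim\mathsf m(\gamma)N^{\gamma^2/2}.$$

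Typical behaviour is governed by the Fyodorov–Bouchaud law [FB]. For $\gamma\in(0,\sqrt2)$, this is the law of a variable $\mathcal W(\gamma)$ with

$$\mathbf P(\mathcal W(\gamma)>y)=1-\exp\big(-\mathsf c(\gamma)y^{-2/\gamma^2}\big),\qquad \mathsf c(\gamma):=\Gamma(1-\gamma^2/2)^{-2/\gamma^2}.\tag{1.1}$$

Fyodorov, Hiary and Keating [FHK, FK] predicted for the CUE modulus that, for $\gamma,x\in(0,\sqrt2)$,

$$Z_N(\gamma)\Rightarrow\mathcal W(\gamma),\qquad \frac{\mathscr L_N(x)}{\mathscr E_N(x)}\Rightarrow\mathcal W(x),\qquad\text{where }\ \mathscr E_N(x):=\frac{\mathsf m(x)N^{1-x^2/2}}{x\sqrt{2\pi\log N}} .$$

Given Remy's proof of (1.1) for multiplicative chaos [Re], the first limit is due to Webb [We] and Nikula, Saksman and Webb [NSW] for the CUE, and to Lambert and Najnudel [LN] for all $\beta$. The second was proved for the CUE by Junnila, Lambert and Webb [JLW].

The power tail in (1.1) is central to the heuristics of [FHK, FK] on extreme values. Convergence in law gives no information on it at thresholds that grow with $N$.

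> **Question 1.** What are the upper tails of $\mathscr L_N(x)$ and $Z_N(\gamma)$ at finite $N$? How far do the power laws extend, and what replaces them?

> **Question 2.** What does the level set look like when it is conditioned to be unusually large?

### 1.1. Main results

For $x>0$ and $(1-x^2/2)_+<a<1$, put

$$\gamma:=\frac{2(1-a)}x,\quad v:=1-\frac{\gamma^2}2,\quad \kappa:=\frac2{\gamma^2},\quad p:=1-\frac av,\quad I(x,a):=\frac{x^2}{2(1-a)}-1.\tag{1.2}$$

Then $\gamma\in(0,\sqrt2)$ and $p\in(0,1)$. When only $\gamma$ is given, $v$ and $\kappa$ are defined by the same formulas.

**Theorem 1.1 (Precise large deviations).** *Fix $\epsilon>0$. Let $x\in[\epsilon,1/\epsilon]$ and $a\in[\epsilon,1-\epsilon]$, possibly depending on $N$, satisfy $I(x,a)\log N\to+\infty$. Then*

$$\mathbf P\Big(\mathscr L_N(x)\ge\frac{N^a}{\sqrt{\log N}}\Big)=(1+o(1))\,C_\star(x,a)\,N^{-I(x,a)},$$

*where*

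$$C_\star(x,a):=\sqrt{\frac{1-p}{1-p+\kappa p}}\;\left(\frac{\mathsf m(\gamma)}{\gamma\sqrt{2\pi(1-p)}\;\Gamma(1-\gamma^2/2)}\right)^{\kappa}.$$

Since $a$ may vary with $N$, the theorem reaches down to the tail of the limit law.

**Corollary 1.2.** *Fix $x\in(0,\sqrt2)$. If $y\to\infty$ and $\log y=o((\log N)^{2/3})$, then*

$$\mathbf P\big(\mathscr L_N(x)\ge y\,\mathscr E_N(x)\big)\sim\mathsf c(x)\,y^{-2/x^2}\exp\Big(-\frac{4(\log y)^2}{x^4\log N}\Big).$$

So the Fyodorov–Keating power law is correct when $\log y=o(\sqrt{\log N})$, and it fails once $\log y$ is of order $\sqrt{\log N}$. The next theorem concerns Question 2.

**Theorem 1.3 (Condensation).** *Fix $x>0$ and $(1-x^2/2)_+<a<1$. Given the ensemble, sample $\Theta,\Theta'$ independently and uniformly from $\{X_N\ge x\log N\}$. Conditionally on $\mathscr L_N(x)\ge N^a/\sqrt{\log N}$,*

$$\left(\frac{\sqrt{\log N}\,\mathscr L_N(x)}{N^a},\ \frac{-\log|e^{i\Theta}-e^{i\Theta'}|-p\log N}{\sqrt{p\log N}}\right)\Rightarrow\Big(\mathcal P,\ \frac\gamma v\,\mathcal G\Big).$$

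*Here $\mathcal P$ and $\mathcal G$ are independent, $\mathbf P(\mathcal P>y)=y^{-\kappa}$ for $y\ge1$, and $\mathcal G$ is centred Gaussian with variance $\frac{1-p}{1-p+\kappa p}$.*

For the partition function, the power law survives much longer. Let $\Phi$ be the standard Gaussian distribution function.

**Theorem 1.4 (Cutoff for the partition function).** *Fix $\gamma\in(0,\sqrt2)$. For every sequence $u=u_N\to\infty$,*

$$u^{\kappa}\,\mathbf P(Z_N(\gamma)>u)=\mathsf c(\gamma)\,\Phi\Big(\frac{v\log N-\log u}{\gamma\sqrt{\log N}}\Big)+o(1).$$

Fyodorov and Bouchaud [FB] predicted the threshold $N^v$ by a moment argument; see also [FK]. Theorem 1.4 confirms it for the C$\beta$E and gives the shape of the transition.

### 1.2. Related work and further questions

The closest work is that of Chen and Ma [CM], who proved the analogues of Theorems 1.1 and 1.3 for branching Brownian motion with fixed $(x,a)$. They build on Chen, de Raphélis and Ma [CDM]. The exponent $I$ goes back to Aïdékon, Hu and Shi [AHS], who also treated the planar Gaussian free field. For tails of Gaussian multiplicative chaos see [RV, Wo]. Keating and Wong [KW] suggested that these tails persist for regularized chaos when the threshold does not grow too fast.

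For circular ensembles, the typical exponent of $\mathscr L_N(x)$ was found in [ABB, La], and precise deviations of $X_N$ at one point in [MN]. We know of no earlier determination of the upper tail of $\mathscr L_N(x)$, even at the level of the exponent and for $\beta=2$.

Much more is known about the moments of $Z_N$. Assiotis and Najnudel [AN] proved the supercritical conjecture of [FK] for integer moments and a range of real ones. Chhaibi, Méliot, Najnudel and Nikeghbali [CMNN] proved the conjecture of [KW] that $\mathbf EZ_N(\gamma)^\kappa\sim(\kappa-1)\mathsf c(\gamma)\log N$. That formula is the integral of the profile in Theorem 1.4 against $\kappa\,du/u$, and we make no claim to it. It does not by itself determine the tail at a given threshold.

We do not obtain the exact order of $\mathbf P(Z_N(\gamma)>u)$ when $\log u-v\log N\gg\sqrt{\log N}$. Nor do we treat the partition function for $\gamma\ge\sqrt2$.

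### 1.3. Proof ideas

Let $t=\log N$. The Szegő recursion produces fields $Y_1,\dots,Y_N$, with $Y_N$ close to $X_N$. The field $Y_n$ resembles a branching Brownian motion at time $r=\log n$, whose particles are arcs of length $1/n$. Such an arc typically generates a level set of size about $N^a$ if its height is

$$xt-\sqrt{2(t-r)(t-r-at)}.$$

This curve is cheapest to reach at $r=pt$.

The idea we take from [CM] is to replace the curve by its tangent there, the line $\gamma y-(1+\gamma^2/2)r=vpt$. Reaching this line is an event about the global extremum of a linear transform of the field. It is also how the additive martingale with parameter $\gamma$ becomes as large as $e^{vpt}$. The level set can therefore be exchanged for the martingale limit times a Gaussian function of the hitting time. As in [CDM, CM], a truncated moment bound shows that there is no competing strategy.

The rest of [CM] relies on the tree, whereas here a single coefficient drives all angles at each step. We use three substitutes.

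1. The branching property is replaced by a conditional moment inequality (Lemma 2.4). It comes from summation by parts against the Prüfer phases, whose oscillation is also exploited in [KSt, CMN, LN].
2. The spine decomposition is not used. We recover the joint law of the hitting time and the martingale limit from (1.1), applied at all parameters within $O(t^{-1/2})$ of $\gamma$.
3. The indicator of the level set is handled by Fourier analysis, combining Stone's approach to local limit theorems [St] with the expansion in the last Prüfer phase from [LN].

### Notation convention

Throughout, $t=\log N$ and $d=d(\theta,\theta')=|e^{i\theta}-e^{i\theta'}|$. Unless stated otherwise, $\gamma$ lies in a compact subset of $(0,\sqrt2)$ and may vary along a sequence. We set

$$b:=2/\gamma,\qquad\psi(q):=(q-1)(q/\kappa-1).$$

Thus $\psi<0$ on $(1,\kappa)$, $\psi(\kappa)=0$ and $\psi'(\kappa)=v$. Constants $c,C>0$ may depend on $\beta$, on the compact set and on fixed auxiliary parameters. All $O(\cdot)$ and $o(\cdot)$ bounds are deterministic.

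## 2. Preliminaries

The proofs for this section are in Appendix A.

### 2.1. The Szegő recursion

Let $\eta,\alpha_1,\alpha_2,\dots$ be independent and rotation invariant, with $|\eta|=1$ and $\mathbf P(|\alpha_n|^2>r)=(1-r)^{\beta n/2}$ for $r\in[0,1]$. Let $\mathcal F_n$ be generated by $\alpha_1,\dots,\alpha_{n-1}$, and write $\mathbf E_n=\mathbf E[\,\cdot\mid\mathcal F_n]$. Define functions of $\theta$ by

$$\varphi_1=1,\qquad \varphi_{n+1}=\varphi_n(1-\alpha_n\omega_n),\qquad\omega_n:=e^{in\theta}\,\overline{\varphi_n}/\varphi_n .$$

Then $\varphi_n$ is a polynomial in $e^{i\theta}$ of degree less than $n$, with constant term $1$ and no zero in the closed unit disc. By [KN, KSt], in the form recalled in [LN, §1.2], the polynomial $\varphi_N(1-\eta\omega_N)$ has the law of $\prod_j(1-e^{i(\theta-\theta_j)})$. We may therefore take

$$X_N=Y_N+\ell(\eta\omega_N),\qquad Y_n:=\sum_{j<n}\ell(\alpha_j\omega_j),\qquad\ell(\zeta):=\sqrt\beta\operatorname{Re}\big(\sigma\log(1-\zeta)\big).$$

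The function $\ell$ is bounded above. For fixed $\theta$, the variable $\alpha_n\omega_n(\theta)$ is independent of $\mathcal F_n$ and distributed as $\alpha_n$. Locally uniformly in $\gamma>0$,

$$\mathbf Ee^{\gamma Y_n(\theta)}=\mathsf m_0(\gamma)\,n^{\gamma^2/2}(1+O(1/n)),\qquad\mathsf m(\gamma)=\mathsf m_0(\gamma)\,\mathbf Ee^{\gamma\ell(\eta)},\tag{2.1}$$

with $\mathsf m_0$ positive and continuous. For every $\gamma>0$ we have a positive martingale

$$W_n(\gamma):=\int\rho_{n,\gamma},\qquad\rho_{n,\gamma}:=\frac{e^{\gamma Y_n}}{\mathbf Ee^{\gamma Y_n(0)}} .$$

Let $W_\infty(\gamma)$ be its limit and $W^*(\gamma)$ its supremum. We usually omit $\gamma$.

### 2.2. Martingale limits and the global maximum

Besides the Killip–Nenciu representation above, the only substantial external input is the following.

**Lemma 2.1** ([LN, Theorem 2] and [Re]). *For $\gamma\in(0,\sqrt2)$ and both values of $\sigma$, the limit $W_\infty(\gamma)$ has the law (1.1).*

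For $q\ge1$ and a bounded function $f$ of $\theta$, put

$$U_n:=\frac{\max\rho_n}n,\qquad W_n[f]:=\int|f|\rho_n,\qquad V_{n,q}[f]:=\Big(n^{1-q}\int|f|^q\rho_n^q\Big)^{1/q}.$$

We omit $f$ when $f=1$. Up to $O(1)$, the quantity $\log U_n$ is the maximum of the linearly transformed field $\gamma Y_n-(1+\gamma^2/2)\log n$. By (2.1), for $m\ge n$ and $\mathcal F_n$-measurable $f$,

$$V_{n,q}^q\asymp n^{\psi(q)}W_n(q\gamma),\qquad\mathbf E_nV_{m,q}[f]^q\le C(m/n)^{\psi(q)}V_{n,q}[f]^q.\tag{2.2}$$

**Lemma 2.2.**

(i) *$W_n=\mathbf E_nW_\infty$, and $\mathbf P(W^*>y)\le Cy^{-\kappa}$ for $y>0$.*

(ii) *$U_n\le CV_{n,q}$ for each fixed $q\ge1$. In particular $U_n\le CW_n$.*

(iii) *For $1\le q\le\kappa$ and $h>0$, $\ \mathbf P(\sup_{m\ge n}U_m\ge h)\le Ch^{-q}n^{\psi(q)}$.*

### 2.3. Decorrelation inequalities

For $\xi\in\mathbb R$ and $k\in\mathbb Z$, define

$$J_m[f]=J_m^{\xi,k}[f]:=\int f\rho_m\,e^{i\xi Y_m}\omega_m^k .$$

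In the next three lemmas $f$ is $\mathcal F_n$-measurable with $|f|\le1$, and constants are uniform for $(\xi,k)$ in bounded sets.

**Lemma 2.3.** *Let $n\le m$.*

(i) *$\mathbf E_nJ_m[f]=e_{n,m}J_n[fe^{ik(m-n)\theta}]$, where $e_{n,m}$ is deterministic and $|e_{n,m}|\le1$. If $k=0$, then $e_{n,m}=(m/n)^{i\gamma\xi-\xi^2/2}+O(1/n)$.*

(ii) *If $k\ne0$, then $|\mathbf E_nJ_m[1]|\le C(n/m)^cW_n$.*

**Lemma 2.4.** *Fix $r\ge1$ and $q>1$.*

(i) *For $n\le m\le2n$,*
$$\mathbf E_n\big|J_m[f]-\mathbf E_nJ_m[f]\big|^r\le C\,W_n[f]^{r-1/2}\,V_{n,q}[f]^{1/2}.$$

(ii) *For $n\le m$ and $d(\theta,\theta')\ge1/n$,*
$$\mathbf E_n[\rho_m(\theta)^q\rho_m(\theta')^q]\le C(m/n)^{2\psi(q)+2q-2}\rho_n(\theta)^q\rho_n(\theta')^q .$$

**Lemma 2.5.** *There is $\delta>0$ such that for $n\le n'\le m$,*

$$\mathbf E_n\big|J_m[f]-\mathbf E_{n'}J_m[f]\big|\le C\Big(\frac n{n'}\Big)^{\delta}W_n^{1-\delta}\Big(\frac{\sup|f|\rho_n}n\Big)^{\delta}\le C\Big(\frac n{n'}\Big)^{\delta}W_n .$$

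*In particular $\mathbf E_n|W_\infty-W_{n'}|\le C(n/n')^\delta W_n$.*

We apply these bounds at a stopping time by conditioning on its value.

## 3. The Optimal Strategy

This section describes how $W_\infty$ reaches a level $u\to\infty$. Put $s:=(\log u)/v$ and $w:=(\log u)^{1/10}$. Define

$$T:=\inf\{n\in\{1,2,4,\dots\}:U_n\ge ue^{-w}\},\qquad T':=2^{\lceil w^2\rceil}T,\qquad G:=\frac{v(\log T-s)}{\gamma\sqrt s},$$

with $G=+\infty$ if $T=\infty$.

An event is *negligible* if its probability is $o(u^{-\kappa})$. We write $R\simeq R'$ if $\{|R-R'|>\varepsilon\}$ is negligible for every $\varepsilon>0$. For example, Lemma 2.2(i) gives $o(1)W^*/u\simeq0$.

**Proposition 3.1.** *Outside a negligible event, the following hold.*

(i) *$\sup_{n\le T}W_n\le ue^{-w/2}$. In particular $W^*\le ue^{-w/2}$ if $T=\infty$.*

(ii) *If $T<\infty$, then $|W_\infty-W_{T'}|\le ue^{-w}$ and $W_{T'}[\mathbf 1_B]\le3ue^{-w/2}$, where*
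$$B:=\Big\{\theta:\ \Big|\log\frac{\rho_{T'}(\theta)}{uT'}\Big|>2w^3\Big\}.$$

So the mass is created between $T$ and $T'$, and it sits on points of almost the same height. To record this height, set $D_n:=Y_n-\gamma\log n-(b-\gamma)s$. Since $b-\gamma=2v/\gamma$, (2.1) gives

$$D_{T'}=G\sqrt s+O(w^3)\quad\text{outside }B.\tag{3.1}$$

Note that $w^4=o(\sqrt s)$.

**Proposition 3.2.** *Suppose that $\gamma$ converges. For each $\varepsilon>0$, the measures*

$$\Pi_u:=u^\kappa\,\mathbf P\big((W_\infty/u,\,G)\in\cdot\,,\ T<\infty\big)$$

*converge weakly on $(\varepsilon,\infty)\times\mathbb R$ to $\Pi_0(dy,dg):=\mathsf c(\gamma)\kappa y^{-\kappa-1}dy\,d\Phi(g)$, evaluated at the limiting $\gamma$.*

### 3.1. The road to Proposition 3.1

Lemma 2.2(iii) gives $\mathbf P(T<\infty)\le Cu^{-\kappa}e^{\kappa w}$. Combined with Markov's inequality, this yields a rule that we use repeatedly. If $R\ge0$, $\mathcal E\in\mathcal F_T$ and $\mathcal E\subset\{T<\infty\}$, then

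$$\mathbf E_TR\le Cue^{-cw^2}\text{ on }\mathcal E\quad\Longrightarrow\quad\mathcal E\cap\{R>ue^{-w}\}\text{ is negligible}.\tag{3.2}$$

Before time $T$ we use a truncated moment bound.

**Lemma 3.3.** *Let $r=2\kappa+1$ and $h=ue^{-w}$. For large $u$,*
$$\mathbf E\sup_{n\le T}W_n^r\le C(\log h)^{2r^2}h^{r-\kappa}.$$

*Proof of Proposition 3.1 admitting Lemma 3.3.* By Markov's inequality, (i) fails with probability at most $C(\log u)^{2r^2}u^{-\kappa}e^{-w/2}$, which is $o(u^{-\kappa})$.

For (ii), work on $\mathcal E=\{T<\infty,\ W_T\le ue^{-w/2}\}$. The bound on $W_\infty-W_{T'}$ follows from Lemma 2.5 and (3.2).

Next, $\mathbf E_TU_{T'}\le CW_T$ by Lemma 2.2(ii). Applying (3.2) to $e^{-w^3}U_{T'}$ shows that $U_{T'}\le ue^{w^3}$ outside a negligible event. Every point of $B$ then satisfies $\rho_{T'}<uT'e^{-2w^3}$.

Let $f$ be the indicator of $\{\rho_T\le uTe^{-w^3}\}$. Lemma 2.5, with $n=n'=T$ and $\xi=k=0$, gives

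$$\mathbf E_T|W_{T'}[f]-W_T[f]|\le Cue^{-\delta w^3}.$$

By (3.2), $W_{T'}[f]\le2ue^{-w/2}$ outside a negligible event. At a point of $B$ where $f=0$, we have $\rho_{T'}\le(T'/T)e^{-w^3}\rho_T\le\rho_T$. These points carry mass at most $W_T\le ue^{-w/2}$. ∎

*Proof of Lemma 3.3.* Let $S=\max_{n\le T\wedge2^M}W_n$, which is bounded for fixed $M$. Split time into dyadic blocks. On each block apply Doob's inequality, Lemma 2.4(i) with $q=r$, and Hölder's inequality. This gives

$$\|S\|_r\le1+C\,\|S\|_r^{1-\frac1{2r}}\sum_{j\ge0}\big\|V_{2^j,r}\mathbf 1_{\{T>2^j\}}\big\|_r^{\frac1{2r}} .$$

For dyadic $n<T$ we have $U_n<h$, so $V_{n,r}^r\le h^{r-q}V_{n,q}^q$ for $1\le q\le r$. Hence by (2.2),

$$\mathbf E[V_{n,r}^r;\,T>n]\le Ch^{r-q}n^{\psi(q)} .$$

Use $q=\kappa$ for $j\le C_1\log h$ and $q=(1+\kappa)/2$ for larger $j$, with $C_1$ a large constant. The sum is then at most $C(\log h)h^{(r-\kappa)/(2r^2)}$. It follows that $\|S\|_r\le C(\log h)^{2r}h^{1-\kappa/r}$, uniformly in $M$. ∎

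### 3.2. Proof of Proposition 3.2

We vary the parameter. Let $\tau=\lambda/\sqrt s$ with $\lambda$ bounded, and put

$$u_\tau:=u\exp\big(\tau(b-\gamma)s-\tau^2s/2\big).$$

By (2.1),

$$\frac{\rho_{n,\gamma+\tau}}{u_\tau}=\frac{\mathsf m_0(\gamma)}{\mathsf m_0(\gamma+\tau)}\,e^{O(1/n)}\,\frac{\rho_n}u\,\exp\Big(\tau D_n-\frac{\tau^2}2(\log n-s)\Big).\tag{3.3}$$

Write $b_\tau=2/(\gamma+\tau)$ and $\kappa_\tau=b_\tau^2/2$. A direct computation gives

$$\kappa_\tau\log u_\tau=\kappa\log u-\tfrac s2(b-b_\tau)^2,\qquad s(b-b_\tau)^2=\kappa^2\lambda^2+o(1).$$

Lemmas 2.2(i) and 2.1 therefore yield

$$u^\kappa\mathbf P(W^*(\gamma+\tau)>yu_\tau)\le Cy^{-\kappa_\tau}\quad\text{for all }y>0,\tag{3.4}$$

$$u^\kappa\mathbf P(W_\infty(\gamma+\tau)>yu_\tau)=\mathsf c(\gamma)e^{\kappa^2\lambda^2/2}y^{-\kappa}+o(1)\quad\text{for fixed }y>0.\tag{3.5}$$

We need two consequences of (3.3). First, by (3.1), outside $B$ we have

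$$\frac{\rho_{T',\gamma+\tau}}{u_\tau}=\frac{\rho_{T'}}u\,e^{\lambda G(1+o(1))+o(1)} .\tag{3.6}$$

Second, if $\log n=O(s)$, then at every point

$$\Big(\frac{\rho_{n,\gamma+\tau}}{u_\tau}\Big)^2\le C\,\frac{\rho_n}u\cdot\frac{\rho_{n,\gamma+2\tau}}{u_{2\tau}}.\tag{3.7}$$

**Step 1: tightness.** Suppose that $W_\infty>\varepsilon u$, that $|G|>A$, and that the conclusions of Proposition 3.1 hold. Then $T<\infty$ and $W_{T'}[\mathbf 1_{B^c}]\ge\varepsilon u/2$. By (3.6), for one of $\lambda=\pm1$ we have $W^*(\gamma+\tau)\ge c\,\varepsilon e^{A/2}u_\tau$. So (3.4) gives

$$\limsup u^\kappa\mathbf P(W_\infty>\varepsilon u,\ |G|>A)\le C(\varepsilon e^{A/2})^{-\kappa}.\tag{3.8}$$

Together with Lemma 2.1, this is tightness. Let $\Pi$ be a subsequential limit on $(0,\infty)\times\mathbb R$.

**Step 2: comparison of the two limits.** For fixed $\lambda$ and $A$, we claim that

$$\mathbf 1_{\{|G|\le A\}}\Big(\frac{W_\infty(\gamma+\tau)}{u_\tau}-e^{\lambda G}\frac{W_\infty}u\Big)\simeq0.\tag{3.9}$$

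By (3.4), we may assume that $W^*(\gamma+j\tau)\le e^{w/4}u_{j\tau}$ for $j=1,2$. Apply Lemma 2.5 at the parameter $\gamma+\tau$, and (3.2) on the event $\{T<\infty,\ W_T(\gamma+\tau)\le e^{w/4}u_\tau\}$. This replaces $W_\infty(\gamma+\tau)/u_\tau$ by $W_{T'}(\gamma+\tau)/u_\tau$.

By (3.7), Cauchy–Schwarz and Proposition 3.1, the set $B$ contributes at most $Ce^{-w/8}$ to the latter. By (3.6), its complement contributes $(1+o(1))e^{\lambda G}W_{T'}[\mathbf 1_{B^c}]/u$. Proposition 3.1(ii) now gives (3.9).

**Step 3: small values of $W_\infty$.** Let $n=\lceil u^K\rceil$, with $K$ fixed and $\delta K\ge\kappa+1$. By Lemma 2.5, outside a negligible event, $|W_\infty-W_n|\le1$ at both parameters $\gamma$ and $\gamma+\tau$.

If in addition $W_\infty\le\varepsilon u$ and $W_\infty(\gamma+\tau)>y_0u_\tau$, then (3.7) forces $W_n(\gamma+2\tau)\ge cy_0^2u_{2\tau}/\varepsilon$. By (3.4),

$$\limsup u^\kappa\mathbf P\big(W_\infty(\gamma+\tau)>y_0u_\tau,\ W_\infty\le\varepsilon u\big)\le C(\varepsilon/y_0^2)^\kappa .$$

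Combine this with (3.5), (3.8) and (3.9), letting $A\to\infty$ and then $\varepsilon\to0$. We obtain

$$\Pi(ye^{\lambda g}>y_0)=\mathsf c(\gamma)e^{\kappa^2\lambda^2/2}y_0^{-\kappa}=\Pi_0(ye^{\lambda g}>y_0).\tag{3.10}$$

This holds first at continuity points $y_0$, and then for all $y_0>0$ by monotonicity. Here $\lambda\in\mathbb R$ is arbitrary.

**Step 4: identification.** This is a Cramér–Wold argument for infinite measures. Write $z=\log y$. Given $\chi_0\in C_c^\infty(\mathbb R)$ and $j\ge0$, let $\chi$ be the $j$-th primitive of $\chi_0$ that vanishes near $-\infty$. By (3.10),

$$\int\chi(z+\lambda g)\,d\Pi=\int\chi(z+\lambda g)\,d\Pi_0 .$$

For $|\lambda|\le1$, the integrand and its first $j$ derivatives in $\lambda$ vanish unless $z+|g|\ge-A$, for some constant $A$. On that set they are bounded by a polynomial in $z+2|g|\ge-A$. This bound is integrable, by (3.10) with $\lambda=\pm2$.

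Differentiating $j$ times at $\lambda=0$ gives

$$\int\chi_0(z)g^j\,d\Pi=\int\chi_0(z)g^j\,d\Pi_0 .$$

Take $\chi_0\ge0$. Since the Gaussian law is determined by its moments, $\Pi=\Pi_0$. ∎

## 4. Sharp Estimate

### 4.1. Proof of Theorem 1.1: from the level set to the martingale limit

It suffices to consider sequences along which $x$ and $a$ converge. Since $\gamma^2/2=(1-a)/(1+I)$, the parameter $\gamma$ stays in a compact subset of $(0,\sqrt2)$. Also $0<p\le1-\epsilon$. From (1.2),

$$x=bp+\gamma(1-p),\qquad I=\kappa vp,\qquad1-\gamma x+\gamma^2/2=a-vp .$$

We apply Section 3 with $u:=N^{vp}$. Then $s=pt$ and $u^{-\kappa}=N^{-I}\to0$.

For a function $F$ on $\mathbb R\times\{|\zeta|=1\}$, put

$$S[F]:=\int\rho_N\,F(Y_N-xt,\ \eta\omega_N),\qquad\langle F\rangle:=\int_{\mathbb R}\mathbf EF(y,\eta)\,dy .$$

Let $F^\gamma(y,\zeta):=e^{-\gamma y}\mathbf 1_{\{y+\ell(\zeta)\ge0\}}$. By (2.1),

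$$\frac{\sqrt t\,\mathscr L_N(x)}{N^a}=(\mathsf m_0(\gamma)+o(1))\,\frac{\sqrt t\,S[F^\gamma]}u,\qquad\mathsf m_0(\gamma)\langle F^\gamma\rangle=\frac{\mathsf m(\gamma)}\gamma.\tag{4.1}$$

Call $F$ *band-limited* if it is a finite sum $\sum_kF_k(y)\zeta^k$, where each $F_k$ is continuous and integrable, and $\widehat F_k(\xi)=\int_{\mathbb R}F_k(y)e^{-i\xi y}dy$ has compact support.

**Lemma 4.1.** *For every fixed band-limited $F$,*

$$\frac{\sqrt t\,S[F]}u\simeq\langle F\rangle\,\Psi,\qquad\text{where }\ \Psi:=\frac1{\sqrt{2\pi(1-p)}}\exp\Big(-\frac{pG^2}{2(1-p)}\Big)\frac{W_\infty}u .$$

**Lemma 4.2.** *For each $\varepsilon>0$ there are real band-limited $F_\pm$ with $\langle F_+-F_-\rangle<\varepsilon$ and $F_-\le F^\gamma\le F_+$ for all large $N$.*

*Proof of Theorem 1.1.* We have $S[F_-]\le S[F^\gamma]\le S[F_+]$ and $\Psi\le CW_\infty/u$. Moreover $u^\kappa\mathbf P(\varepsilon W_\infty>\varepsilon'u)\le C(\varepsilon/\varepsilon')^\kappa$. Letting $\varepsilon\to0$ extends Lemma 4.1 to $F^\gamma$. By (4.1),

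$$\frac{\sqrt t\,\mathscr L_N(x)}{N^a}\simeq\frac{\mathsf m(\gamma)}\gamma\,\Psi .$$

Proposition 3.2 now gives, for $y>0$ and $g_0\in(-\infty,\infty]$,

$$\begin{aligned}&N^{I}\,\mathbf P\Big(\frac{\sqrt t\,\mathscr L_N(x)}{N^a}\ge y,\ G\le g_0\Big)\\&\qquad=\mathsf c(\gamma)\Big(\frac{\mathsf m(\gamma)}{y\gamma\sqrt{2\pi(1-p)}}\Big)^{\kappa}\int_{-\infty}^{g_0}e^{-\frac{\kappa pg^2}{2(1-p)}}\,d\Phi(g)+o(1).\end{aligned}\tag{4.2}$$

For $g_0=\infty$ the integral equals $\sqrt{(1-p)/(1-p+\kappa p)}$. Take $y=1$. ∎

*Proof of Corollary 1.2.* Let $L=\log\big(y\,\mathsf m(x)/(x\sqrt{2\pi})\big)$ and $a=1-x^2/2+L/t$, so that $N^a/\sqrt t=y\mathscr E_N(x)$. Then $\gamma\to x$ and $p\to0$, and

$$I(x,a)\,t=\frac{2L}{x^2}+\frac{4L^2}{x^4t}+O\Big(\frac{L^3}{t^2}\Big).$$

Substitute this in Theorem 1.1. ∎

### 4.2. Proofs of the lemmas in Section 4.1

*Proof of Lemma 4.1.* Write $S=S[F]$. By Fourier inversion,

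$$S=\sum_k\frac{\eta^k}{2\pi}\int_{\mathbb R}\widehat F_k(\xi)e^{-i\xi xt}J_N^{\xi,k}[1]\,d\xi .$$

Define $S_n$ by replacing $J_N^{\xi,k}[1]$ with its conditional expectation given $\mathcal F_n$. Lemma 2.5 gives

$$\mathbf E_n|S-S_{n'}|\le C(n/n')^\delta W_n\qquad(n\le n'\le N).\tag{4.3}$$

Suppose that $t\le n\le N^{1-c}$. By Lemma 2.3(ii), the terms $k\ne0$ in $S_n$ are $O(N^{-c'}W_n)$ for some $c'>0$. For $k=0$, use Lemma 2.3(i) and the identity $Y_n+\gamma(t-\log n)-xt=D_n$. That term equals

$$\int\rho_n\Big(\frac1{2\pi}\int_{\mathbb R}\widehat F_0(\xi)e^{i\xi D_n-\xi^2(t-\log n)/2}d\xi\Big)+O(W_n/n).$$

The function $\widehat F_0$ is bounded and continuous, with $\widehat F_0(0)=\langle F\rangle$. Writing $\mathsf n_r$ for the centred Gaussian density of variance $r$, we conclude that

$$\sqrt t\,S_n=\langle F\rangle\int\rho_n\,\sqrt t\,\mathsf n_{t-\log n}(D_n)+o(1)W_n.\tag{4.4}$$

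**Case 1: $\lim p>0$.** Here $w\asymp t^{1/10}$. Fix $p'\in(\lim p,1)$. Lemma 2.2(iii) gives

$$\mathbf P(N^{p'}\le T<\infty)\le Cu^{-\kappa}e^{qw}N^{(\kappa-q)vp+p'\psi(q)} .$$

Since $\psi'(\kappa)=v$, the exponent of $N$ is negative and bounded away from zero for a suitable $q$ slightly below $\kappa$. So this event is negligible.

If $T=\infty$, then $\Psi=0$. Also $\sqrt t\,|S|/u\le C\sqrt t\,e^{-w/2}\to0$ outside a negligible event, by Proposition 3.1(i).

If $T<N^{p'}$, then $t\le T'\le N^{1-c}$. By (4.3) and (3.2), we may replace $S$ by $S_{T'}$. Apply (4.4) with $n=T'$. The set $B$ contributes $O(e^{-w/2})$ to $\sqrt t\,S_{T'}/u$. Outside $B$, (3.1) gives

$$\sqrt t\,\mathsf n_{t-\log T'}(D_{T'})=\frac1{\sqrt{2\pi(1-p)}}\exp\Big(-\frac{pG^2}{2(1-p)}\Big)+o(1).$$

This is uniform in $G$. Indeed, for bounded $G$ we have $t-\log T'\sim(1-p)t$, and for large $|G|$ both sides are small because $ct\le t-\log T'\le t$. Proposition 3.1(ii) completes this case.

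**Case 2: $p\to0$.** Take $n=\lceil u^Ke^{\sqrt t}\rceil$, with $K$ fixed, $\delta K\ge\kappa$ and $K\ge1/v$. Then $s\le\log n=o(t)$. By (4.3) and Lemma 2.5,

$$\mathbf E|S-S_n|+\mathbf E|W_\infty-W_n|\le Cu^{-\kappa}e^{-\delta\sqrt t}.$$

Hence $\sqrt t\,(S-S_n)/u\simeq0$ and $(W_\infty-W_n)/u\simeq0$. In (4.4) we have

$$\sqrt t\,\mathsf n_{t-\log n}(D_n)=(2\pi)^{-1/2}+o(1)+O(D_n^2/t).$$

Take $\tau=(\log n)^{-1/2}$. The inequality $z^2\le e^z+e^{-z}$, together with (3.3) and (3.4), gives

$$\frac1{ut}\int\rho_nD_n^2\le C\,\frac{\log n}t\Big(\frac{W_n(\gamma+\tau)}{u_\tau}+\frac{W_n(\gamma-\tau)}{u_{-\tau}}\Big)\simeq0 .$$

Thus $\sqrt t\,S/u\simeq\langle F\rangle(2\pi)^{-1/2}W_\infty/u$. Finally, $(2\pi)^{-1/2}W_\infty/u\simeq\Psi$ by (3.8), since $p\to0$. ∎

*Proof of Lemma 4.2.* Take the minimum and the maximum of $F^{\gamma'}$ over $\gamma'$ in a small neighbourhood of $\lim\gamma$. These two functions are almost everywhere continuous and $O(e^{-c|y|})$, and their integrals are close. Bound them from below and above, respectively, by continuous functions that are $O(e^{-c|y|})$ and whose integrals differ by less than $\varepsilon/2$.

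Convolve each of these with a Fejér kernel in $\zeta$, and in $y$ with a Schwartz approximate identity whose Fourier transform has compact support. The results are band-limited. The error is at most $\varepsilon'/(1+y^2)$, with $\varepsilon'$ as small as we wish. To restore the inequalities, subtract or add $C\varepsilon'$ times the band-limited function

$$\frac{\sin^2y}{y^2}+\frac{\cos^2y}{(y-\pi/2)^2}\ \ge\ \frac c{1+y^2}.\qquad∎$$

### 4.3. Proofs of Theorems 1.3 and 1.4

*Proof of Theorem 1.3.* By (4.2), the pair $(\sqrt t\,\mathscr L_N(x)/N^a,\ G)$ converges conditionally to $(\mathcal P,\mathcal G)$. It remains to show that

$$-\log d(\Theta,\Theta')=\log T+O(w^4)$$

with conditional probability tending to one. The conditioning event has probability of order $u^{-\kappa}$, so we may discard negligible events. By Case 1 above and Lemma 2.2, we may assume that $T'\le N$, $W^*\le ue^{w/4}$ and $\sup_nU_n\le ue^w$.

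**Step 1: distant pairs at time $T'$.** Fix $q\in(\max(1,\kappa/2),\kappa)$. For dyadic $m$, put

$$Q_m:=m^{2-2q}\iint_{d>e^{w^4}/m}\rho_m(\theta)^q\rho_m(\theta')^q .$$

Group the pairs according to the least dyadic $n\ge1/d$. In each group $d\le C/n$ and $n\le Cme^{-w^4}$. By Lemma 2.4(ii) and Cauchy–Schwarz, the $\mathcal F_n$-conditional expectation of the contribution of a group is at most

$$C(m/n)^{2\psi(q)}V_{n,2q}^{2q}.$$

On $\{U_n\le ue^w\}$ we have $V_{n,2q}^{2q}\le(ue^w)^{2q-\kappa}V_{n,\kappa}^\kappa$, and $\mathbf EV_{n,\kappa}^\kappa\le C$. Summing over $n$,

$$\mathbf E\big[Q_m;\ \sup\nolimits_nU_n\le ue^w\big]\le Cu^{2q-\kappa}e^{-cw^4}.$$

There are $O(t)$ dyadic $m\le N$. So $Q_{T'}\le u^{2q}e^{-cw^4/2}$ outside a negligible event.

Outside $B$ we have $\rho_{T'}\le(uT'e^{-2w^3})^{1-q}\rho_{T'}^q$. Pairs with a point in $B$ have mass at most $6W^*ue^{-w/2}$. Therefore

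$$\iint_{d>e^{w^4}/T'}\rho_{T'}(\theta)\rho_{T'}(\theta')\le Cu^2e^{-w/4}.\tag{4.5}$$

**Step 2: passage to time $N$.** Let $\mathsf K_n(\theta-\theta')=|n^{-1}\sum_{j=0}^{n-1}e^{ij(\theta-\theta')}|^2$. This kernel is a convex combination of characters and has integral $1/n$. It satisfies

$$1-(nd)^2/2\le\mathsf K_n\le4/(nd)^2 .$$

Put $R_m(n)=\iint\mathsf K_n(\theta-\theta')\rho_m(\theta)\rho_m(\theta')$, which is a convex combination of the numbers $|\int e^{ij\theta}\rho_m|^2$. Set

$$n_+=\lceil T'e^{w^4}\rceil,\qquad n_-=\lceil T'e^{-2w^4}\rceil .$$

Apply Lemma 2.5 with $f=e^{ij\theta}$, average over $j$, and use (3.2). Outside a negligible event,

$$|R_N(n)-R_{T'}(n)|\le2W^*ue^{-w}\qquad\text{for }n\in\{1,n_-,n_+\}.$$

Lemma 2.2(ii) gives $R_{T'}(n_+)\le CW_{T'}^2e^{-w^4}$, and (4.5) gives $R_{T'}(1)-R_{T'}(n_-)\le Cu^2e^{-w/4}$. Hence

$$\iint_{d\notin(1/n_+,\,3/n_-)}\rho_N(\theta)\rho_N(\theta')\le2R_N(n_+)+2\big(R_N(1)-R_N(n_-)\big)\le Cu^2e^{-w/4}.$$

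Finally, $\mathbf 1_{\{X_N\ge xt\}}\le e^{\gamma(X_N-xt)}\le CN^{a-1}\rho_N/u$. So on the conditioning event, the uniform law on the level set has density at most $C\sqrt t\,\rho_N/u$. Given the ensemble, the probability that $d(\Theta,\Theta')\notin(1/n_+,3/n_-)$ is thus at most $Cte^{-w/4}$, which tends to zero. ∎

*Proof of Theorem 1.4.* Apply Section 3 with the given $u$. We have $Z_N=\int\rho_Nf(\eta\omega_N)$, where $f=e^{\gamma\ell}/\mathbf Ee^{\gamma\ell(\eta)}$ is bounded, Riemann integrable on the circle, and has mean one. In particular $Z_N\le CW_N$. We claim that

$$Z_N/u\simeq\mathbf 1_{\{T\le N\}}W_\infty/u.\tag{4.6}$$

Let $T''=2^{\lceil w^2\rceil}T'$. There are three cases.

On $\{T>N\}$, the claim follows from Proposition 3.1(i).

On $\{T''\le N\}$, Lemma 2.5 and (3.2) replace $J_N^{0,k}[1]$ by its conditional expectation given $\mathcal F_{T'}$. This equals $W_{T'}$ if $k=0$. Otherwise it is $O(e^{-cw^2}W^*)$, by Lemma 2.3(ii). So the claim holds with any trigonometric polynomial in place of $f$, the right side being multiplied by its mean. Squeezing $f$ between such polynomials, as in the proof of Theorem 1.1, gives the claim for $f$.

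On $\mathcal E=\{T\le N<T''\}$, the variable $G$ lies in a deterministic interval of length $o(1)$. Proposition 3.2 gives $\mathbf 1_{\mathcal E}W_\infty/u\simeq0$. Since $\mathcal E\in\mathcal F_N$ and $\kappa>1$, Jensen's inequality and dominated convergence give, for every $\varepsilon>0$,

$$u^\kappa\,\mathbf E[(W_N/u-\varepsilon)_+;\mathcal E]\le\int_\varepsilon^\infty u^\kappa\,\mathbf P(W_\infty>yu,\ \mathcal E)\,dy\to0 .$$

So $\mathbf 1_{\mathcal E}Z_N/u\simeq0$ as well, and (4.6) follows.

Now $\{T\le N\}=\{G\le g_N\}$ with $g_N=v(t-s)/(\gamma\sqrt s)$. By Proposition 3.2,

$$u^\kappa\mathbf P(Z_N>u)=\mathsf c(\gamma)\Phi(g_N)+o(1).$$

Along any subsequence on which $g_N$ has a limit in $[-\infty,\infty]$, the quantity $v(t-s)/(\gamma\sqrt t)$ has the same limit. As $vs=\log u$, this proves the theorem. ∎

## Appendix A. Proofs of the lemmas in Section 2

### A.1. One step of the recursion, and Lemma 2.3

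Let $H$ be bounded on the unit disc and $C^4$ on $\{|\zeta|\le1/2\}$. Its Taylor polynomial of degree three approximates it within $O(|\zeta|^4)$ on the whole disc. We have $\mathbf E|\alpha_j|^2=(1+\beta j/2)^{-1}$ and $\mathbf E|\alpha_j|^4=O(j^{-2})$. Rotation invariance therefore gives

$$\mathbf EH(\alpha_j)=H(0)+\frac2{\beta j}\,\partial\bar\partial H(0)+O(j^{-2}),\tag{A.1}$$

with a constant depending only on the bounds for $H$.

Passing from $j$ to $j+1$ multiplies $e^{(\gamma+i\xi)Y_j}\omega_j^k$ by $e^{ik\theta}\Lambda(\alpha_j\omega_j)$, where

$$\Lambda(\zeta)=(1-\zeta)^{\nu_1}(1-\bar\zeta)^{\nu_2},\qquad\nu_1=\tfrac{\sqrt\beta}2(\gamma+i\xi)\sigma-k,\quad\nu_2=\tfrac{\sqrt\beta}2(\gamma+i\xi)\bar\sigma+k .$$

The function $|\Lambda|=e^{\gamma\ell}$ is bounded, so (A.1) gives

$$\mathbf E\Lambda(\alpha_j)=1+\frac{2\nu_1\nu_2}{\beta j}+O(j^{-2}).$$

Taking $\xi=k=0$ and multiplying over $j$ proves (2.1).

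Put $e_j=\mathbf E\Lambda(\alpha_j)/\mathbf E|\Lambda(\alpha_j)|$ and $e_{n,m}=\prod_{j=n}^{m-1}e_j$. Then $|e_j|\le1$, and the identity in Lemma 2.3(i) holds. For $k=0$,

$$e_j=(1+1/j)^{i\gamma\xi-\xi^2/2}+O(j^{-2}).$$

The main term also has modulus at most one, so the errors add up to $O(1/n)$ in the product.

For (ii) with $\sigma=1$, we have $|e_j|\le1-2k^2/(\beta j)+O(j^{-2})$. Hence $|e_{n,m}|\le C(n/m)^{2/\beta}$.

For (ii) with $\sigma=-i$, note that $\frac d{d\theta}\operatorname{Im}\log(1-\zeta e^{i\theta})\le\frac12$ for $|\zeta|<1$. Factoring $\varphi_n$ gives

$$Y_n'\le\sqrt\beta\,n/2.\tag{A.2}$$

Also $\omega_n=e^{in\theta-2iY_n/\sqrt\beta}$, so

$$\mathbf E_nJ_m[1]=e_{n,m}\int\rho_n\,e^{i(\xi-2k/\sqrt\beta)Y_n}e^{ikm\theta}.$$

Integration by parts bounds this by $Cm^{-1}\int\rho_n|Y_n'|$. By (A.2) we have $|Y_n'|\le\sqrt\beta\,n-Y_n'$, and $\int\rho_nY_n'=0$ by periodicity. The bound $C(n/m)W_n$ follows. ∎

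### A.2. Proof of Lemma 2.2

(i) Lemma 2.1 gives $\mathbf EW_\infty=1$, so the martingale converges in $L^1$. By Doob's inequality and (1.1),

$$\mathbf P(W^*>y)\le\frac2y\,\mathbf E(W_\infty-y/2)_+\le Cy^{-\kappa}.$$

(ii) There is an arc of length $1/n$ on which $Y_n\ge\max Y_n-C$. For $\sigma=1$, this follows from Bernstein's inequality $\max|\varphi_n'|\le n\max|\varphi_n|$. For $\sigma=-i$, it follows from (A.2), taking the arc to the left of a maximum. Integrate $\rho_n^q$ over this arc.

(iii) For $m\ge n$, part (ii), (2.2) and $\psi(q)\le0$ give $U_m^q\le Cn^{\psi(q)}W_m(q\gamma)$. Apply the maximal inequality to the positive martingale $W_m(q\gamma)$, which has mean one. ∎

### A.3. Proof of Lemma 2.4

Let $n\le j\le m\le2n$, and put

$$M_j(\theta):=\prod_{l=n}^{j-1}\frac{\Lambda(\alpha_l\omega_l(\theta))}{\mathbf E|\Lambda(\alpha_l)|}.$$

Then $J_m[f]=\int\tilde f\rho_nM_m$, where $\tilde f$ is $\mathcal F_n$-measurable and $|\tilde f|=|f|$. By (2.1), all conditional moments of $|M_j(\theta)|$ given $\mathcal F_n$ are bounded. The main point is the covariance bound

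$$\big|\mathbf E_n[M_m(\theta)\overline{M_m(\theta')}]-|e_{n,m}|^2\big|\le C\min\Big(1,\frac1{nd}\Big),\tag{A.3}$$

which holds locally uniformly in $\gamma>0$.

To prove it, set $P_j=M_j(\theta)\overline{M_j(\theta')}$ and $\Omega_j=\omega_j(\theta)\overline{\omega_j(\theta')}$. Applying (A.1) conditionally on $\mathcal F_j$ gives

$$\mathbf E_jP_{j+1}=P_j\Big(|e_j|^2+\frac2{\beta j}\big(|\nu_1|^2\Omega_j+|\nu_2|^2\Omega_j^{-1}\big)+O(n^{-2})\Big),$$

$$\mathbf E_j[P_{j+1}\Omega_{j+1}^{\pm1}]=e^{\pm i(\theta-\theta')}P_j\Omega_j^{\pm1}\,(1+O(1/n)).$$

Let $A_j^\pm=\mathbf E_n[P_j\Omega_j^{\pm1}]$, which is bounded, and let $c_j=\frac2{\beta j}|e_{j+1,m}|^2$. Iterating the first identity gives

$$\mathbf E_nP_m-|e_{n,m}|^2=\sum_{j=n}^{m-1}c_j\big(|\nu_1|^2A_j^++|\nu_2|^2A_j^-\big)+O(1/n).$$

The second gives $A_{j+1}^\pm=e^{\pm i(\theta-\theta')}A_j^\pm+O(1/n)$. Since $c_j=O(1/n)$ and $c_{j+1}-c_j=O(n^{-2})$, summation by parts yields

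$$(1-e^{\pm i(\theta-\theta')})\sum_jc_jA_j^\pm=\sum_jc_j(A_j^\pm-A_{j+1}^\pm)+O(1/n)=O(1/n).$$

This proves (A.3).

(i) Let $\Delta=J_m[f]-\mathbf E_nJ_m[f]$. The kernel on the right of (A.3) has norm $O(n^{-1+1/q})$ in $L^{q/(q-1)}$. By Hölder's inequality,

$$\mathbf E_n|\Delta|^2\le CW_n[f]\,V_{n,q}[f].$$

Minkowski's and Jensen's inequalities give $\mathbf E_n|\Delta|^{2r-2}\le CW_n[f]^{2r-2}$. Apply Cauchy–Schwarz to $|\Delta|\cdot|\Delta|^{r-1}$.

(ii) Use (A.3) at the parameter $q\gamma$, with $\xi=k=0$, on the successive blocks starting at $n,2n,4n,\dots$. Since $\prod_{i\ge0}(1+C2^{-i})<\infty$,

$$\mathbf E_n[\rho_{m,q\gamma}(\theta)\rho_{m,q\gamma}(\theta')]\le C\rho_{n,q\gamma}(\theta)\rho_{n,q\gamma}(\theta').$$

By (2.1), $\rho_m^q\asymp m^{\psi(q)+q-1}\rho_{m,q\gamma}$, and the claim follows. ∎

### A.4. Proof of Lemma 2.5

Let $n_i=(2^in')\wedge m$ and $q=(1+\kappa)/2$. By Lemma 2.3(i),

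$$\mathbf E_{n_{i+1}}J_m[f]-\mathbf E_{n_i}J_m[f]=e_{n_{i+1},m}\big(J_{n_{i+1}}[f_i]-\mathbf E_{n_i}J_{n_{i+1}}[f_i]\big),$$

where $f_i$ is $\mathcal F_n$-measurable and $|f_i|=|f|$. Apply Lemma 2.4(i) with $r=1$, then Hölder's inequality and (2.2). The $\mathbf E_n$-expectation of the modulus of this increment is at most

$$C(n_i/n)^{\psi(q)/(2q)}\,W_n[f]^{1/2}\,V_{n,q}[f]^{1/2}.$$

As $\psi(q)<0$, the sum over the indices with $n_i<m$ is geometric. To conclude, use

$$V_{n,q}[f]\le W_n^{1/q}\big(n^{-1}\sup|f|\rho_n\big)^{1-1/q}$$

and $U_n\le CW_n$, and choose $\delta$ small enough. The last assertion follows by taking $f=1$ and $\xi=k=0$, and letting $m\to\infty$. ∎
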